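\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\Gamma}
\newcommand{\wG}{\widetilde{\Gamma}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\Hom}{Hom}

\title[Fourier coefficients of non-cuspidal Siegel modular forms]
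{On the Fourier coefficients of non-cuspidal Siegel modular forms and the representation of quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Kloosterman's refinement of the circle method to Siegel modular forms of any degree $n$. It bounds the Fourier coefficients of forms of weight $k\ge n+1$ which vanish at the zero-dimensional cusps, with no restriction on the shape of the index. For integral $k\ge n+3$ we obtain the best possible exponent. As a consequence, we count the representations of an $n$-ary quadratic form by a form in $m\ge 2n+2$ variables with an explicit power saving, which is optimal for even $m\ge 2n+6$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}
Let $S$ and $T$ be positive definite integral symmetric matrices of sizes $m>n$. Let $r(S,T)$ be the number of integral matrices $X$ with $S[X]:={}^tXSX=T$. Siegel \cite{Si} computed the weighted average $r(\gen S,T)$ over the genus of $S$. It is a constant multiple of $(\det T)^{(m-n-1)/2}$ times a product of local densities. It is a classical problem to compare $r(S,T)$ with this average when $\min T:=\min_{0\neq x\in\Z^n}T[x]$ is large. The difference is the $T$-th Fourier coefficient of a Siegel modular form $F$ of degree $n$ and weight $k=m/2$ which vanishes at every zero-dimensional cusp. For such a form one therefore wants an estimate
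\begin{equation}\label{goal}
a_F(T)\ll (\det T)^{k-\frac{n+1}{2}}(\min T)^{-\delta},\qquad \delta>0 .
\end{equation}

If $n=1$, then $F$ is a cusp form. Hecke's argument gives $\delta=\frac k2-1$. Kloosterman's refinement \cite{Klo}, combined with Weil's bound, gives any $\delta<\frac k2-\frac34$, and so reaches $m=4$. For integral $k$, Deligne's theorem \cite{De} gives any $\delta<\frac k2-\frac12$.

If $n\ge2$, then $F$ is in general not cuspidal, and the successive minima of $T$ may have very different sizes. Raghavan \cite{Ra} proved (\ref{goal}) for $k>n+1$ under the assumption $\min T\gg(\det T)^{1/n}$. Kitaoka removed this assumption for $n=2$. For general $n$ he obtained $\delta=\frac k2-1$ for even $k\ge 2n+2$, where all Klingen Eisenstein series converge, and he began the study of Kloosterman's method in degree two (see \cite{Ki79}, \cite{Ki86}). On the other hand, the local-global principle of Hsia, Kitaoka and Kneser \cite{HKK} holds for all $m\ge2n+3$ and all $T$ of large minimum. This leaves the following problem.

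\begin{prob}\label{problem}
Does Kitaoka's exponent $\delta=\frac k2-1$ hold for all $T$ in the whole range $k\ge n+\frac32$? Can one reach $k=n+1$, as Kloosterman did for $n=1$?
\end{prob}

In this paper we answer both questions affirmatively. We also determine the true exponent for integral $k\ge n+3$.

Some notation is needed for the statements. Put $\be(x)=e^{2\pi ix}$. Let $k\in\frac12\Z$, and let $F(Z)=\sum_Ta_F(T)\be(\tr TZ)$ be a Siegel modular form of degree $n$ and weight $k$ for a congruence subgroup. For $1\le r\le n$ we write $F\in M_k^{(r)}$ if, for every $\gamma\in\Sp_{2n}(\Z)$, the expansion of $F|\gamma$ involves only indices of rank at least $r$. Thus $M^{(1)}_k$ consists of the forms vanishing at the zero-dimensional cusps, and $M_k^{(n)}$ consists of the cusp forms. For $T>0$, let $d_r(T)$ be the least determinant of $T$ on a sublattice of $\Z^n$ of rank $r$. In particular, $d_1(T)=\min T$.

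\begin{thm}\label{main1}
Let $k\ge n+1$ and $F\in M_k^{(r)}$. Put
$$\sigma=\frac12\min\Big\{k-r-\frac12,\ \frac nr\Big(k-n-\frac12\Big)\Big\}.$$
Then, for every $\ve>0$ and every $T>0$,
$$a_F(T)\ll_{F,\ve}(\det T)^{k-\frac{n+1}2}\,d_r(T)^{-\sigma+\ve}.$$
In particular, for $F\in M_k^{(1)}$ the estimate {\rm(\ref{goal})} holds with any $\delta<\frac k2-\frac34$ if $k\ge n+\frac32$, and with any $\delta<\frac n4$ if $k=n+1$.
\end{thm}

\begin{remark}
For cusp forms the theorem gives $(\det T)^{k/2-1/4+\ve}$. In degree two this is the exponent of \cite{Ki84}; see \cite{BK} for another approach to cusp forms. Our concern here is the non-cuspidal case.
\end{remark}

For slightly larger weights, the problem in degree $n$ turns out to be equivalent to the problem in degree one. Let $\Phi$ be Siegel's operator. If $F\in M^{(1)}_k$, then each $\Phi^{n-1}(F|\gamma)$ is an elliptic cusp form of weight $k$.

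\begin{thm}\label{main2}
Let $n\ge2$, $k>n+2$, $F\in M_k^{(1)}$ and $0<\vartheta\le\frac12$. The following are equivalent.
\begin{enumerate}
\item For every $\gamma$, the $t$-th coefficient of $\Phi^{n-1}(F|\gamma)$ is $O(t^{\frac{k-1}2+\vartheta})$.
\item For every $\gamma$, the form $F|\gamma$ satisfies {\rm(\ref{goal})} with $\delta=\frac{k-1}2-\vartheta$.
\end{enumerate}
In particular, if $k$ is an integer, then {\rm(\ref{goal})} holds with any $\delta<\frac{k-1}2$. No $\delta>\frac{k-1}2$ is admissible for all the forms $F|\gamma$ unless $F\in M_k^{(2)}$.
\end{thm}

For theta series we obtain the following.

\begin{cor}\label{main-cor}
Let $n\ge2$ and $m\ge2n+2$. For all $T>0$,
$$r(S,T)=r(\gen S,T)+O_{S,\ve}\Big((\det T)^{\frac{m-n-1}2}(\min T)^{-\delta+\ve}\Big),$$
where
$$\delta=\begin{cases} n/4 &\text{if } m=2n+2,\\ (m-3)/4 &\text{if } m\ge 2n+3,\\ (m-2)/4 &\text{if $m\ge 2n+6$ is even.}\end{cases}$$
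The last exponent cannot be increased, unless $r(S,t)=r(\gen S,t)$ for every positive integer $t$.
\end{cor}

For $m\ge2n+3$ the product of the local densities is bounded below whenever it is non-zero (cf. \cite{Ki86}). The corollary is then an asymptotic formula for all locally represented $T$ with $\min T\to\infty$.

\begin{remark}
We do not obtain the exponent $\frac{k-1}2$ for $k=n+1$ or $k=n+2$, and we prove nothing for $k\le n+\frac12$. For half-integral $k>n+2$, Theorem \ref{main2} shows that this exponent is equivalent to the Ramanujan bound in degree one, which is not known.
\end{remark}

Let us describe the proofs. The Farey dissection of the space of symmetric matrices is indexed by coprime symmetric pairs $(C,D)$. When $T$ is far from a scalar matrix, the arcs with $\det C=0$ can contribute more in absolute value than the main term, because they carry the degenerate Fourier coefficients of $F$. We first convolve $F$ with a function whose Fourier transform is supported in the positive cone. The result is divisible by an incomplete Eisenstein series which involves only the pairs with $\det C\ne0$ (Proposition \ref{divide}). This is the crucial step. It removes the singular arcs, and it replaces the remaining ones by smooth weights. Classical Kloosterman sums can then be extracted by scaling, and what is left is a singular series. For Theorem \ref{main2} we subtract a Klingen Eisenstein series, and we read off a matching lower bound from the Fourier--Jacobi coefficients.

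Two other methods apply to $r(S,T)$. Dietmann and Harvey \cite{DH} used the Hardy--Littlewood method, with a number of variables which depends on the shape of $T$. Homogeneous dynamics needs far fewer variables than we do. After the work of Ellenberg and Venkatesh \cite{EV}, Einsiedler, Lindenstrauss, Mohammadi and Wieser \cite{ELMW} proved an asymptotic formula for primitive representations when $m\ge n+3$, saving an unspecified power of $\min T$. Compared with their result, what is new in Corollary \ref{main-cor} is the size of the exponent. Theorems \ref{main1} and \ref{main2} are moreover not restricted to theta series.

The paper is arranged in the following way. Section \ref{pre} fixes the notation and a height function. The partition of unity is constructed in Section \ref{partition}, and Kloosterman's refinement is carried out in Section \ref{kloos}. Theorem \ref{main1} is proved in Section \ref{singular}. Section \ref{klingen} treats Klingen Eisenstein series. In Section \ref{FJ} we prove the lower bound, Theorem \ref{main2} and Corollary \ref{main-cor}.

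\section{Preliminaries on the symplectic group}\label{pre}

\subsection{Modular forms as functions on the group}
Let $G=\Sp_{2n}(\R)$ act from the right on the Euclidean space $\R^{2n}$ of row vectors, preserving $\langle(a,b),(a',b')\rangle=a\,{}^tb'-b\,{}^ta'$. The symbol $\perp$ always refers to this form. Let $e_1^*,\dots,e_n^*,e_1,\dots,e_n$ be the standard basis. Let $W$ be the span of $e_1,\dots,e_n$, and let $P$ be its stabilizer. Write $\cS$ for the group scheme of symmetric matrices of size $n$, and put
$$\G=\Sp_{2n}(\Z),\qquad \bn(X)=\begin{pmatrix}1&X\\0&1\end{pmatrix},\qquad \bm(A)=\begin{pmatrix}A&0\\0&{}^tA^{-1}\end{pmatrix}.$$
The map $\gamma\mapsto W\gamma$ identifies $P(\Z)\bs\G$ with the set of rational Lagrangian subspaces.

Let $\widetilde G$ be the metaplectic double cover of $G$, and let $\wG$ be the inverse image of $\G$. The inverse image of $\Sp_{2n}(\Q)$ embeds in the metaplectic cover of $\Sp_{2n}(\A_f)$. In all these covers $\bn$ has a unique lift, which we denote by the same letter. For sufficiently divisible $N$, the inverse image of $\Sp_{2n}(\widehat\Z)$ has an open normal subgroup $K_N$ which contains $\bn(N\cS(\widehat\Z))$ and maps isomorphically onto the principal congruence subgroup of level $N$. Put $\G_N=\wG\cap K_N$.

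Fix $F\in M_k^{(r)}$, and put $\varphi(g)=F(g\cdot i1_n)j(g,i1_n)^{-k}$ for $g\in\widetilde G$, where $j$ is the usual factor of automorphy. Fix $N$ so that $\varphi$ is left $\G_N$-invariant. We need only consider $T$ such that $T_0:=NT$ is half-integral. Give $[\cS]=\cS(\R)/N\cS(\Z)$ total mass one, and let $g_T$ be the natural lift of $\bm(T^{-1/2})$. Then
\begin{equation}\label{coef}
a_F(T)=e^{2\pi n}(\det T)^{k/2}\int_{[\cS]}\varphi(\bn(X)g_T)\be(-\tr TX)\,dX .
\end{equation}

The letter $\partial$ denotes an element of the enveloping algebra of ${\rm Lie}(G)$, acting by right differentiation. For $x\in\R^{2n}$, let $\partial_x\in{\rm Lie}(G)$ be the map $v\mapsto\langle v,x\rangle x$. Then
\begin{equation}\label{transv}
\exp(t\partial_x)g=g\exp(t\partial_{xg}),\qquad \exp(t\partial_{(0,\xi)})=\bn(t\,{}^t\xi\xi).
\end{equation}

\subsection{Reduction theory and the height function}
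Write $g\cdot i1_n=X(g)+iY(g)$. Then $Y(g)^{-1}$ is the Gram matrix of $e_1g,\dots,e_ng$. We call $g$ \emph{reduced} if the entries of $X(g)$ are at most $\frac12$ in absolute value, and $Y(g)$ is Minkowski reduced with diagonal entries $\frac12\le y_1\le\dots\le y_n$. Every $\G$-orbit contains a reduced element (cf. \cite{Kl}). For reduced $g$ we have $Y(g)\asymp\diag(y_1,\dots,y_n)$ and
\begin{equation}\label{orth}
|(a,b)g|^2\asymp\sum_{j}(y_ja_j^2+y_j^{-1}b_j^2).
\end{equation}

Fix a real number $u\ge0$, to be chosen in Section \ref{singular}. Let $\lambda_1\le\dots\le\lambda_{2n}$ be the successive minima of the lattice $\Z^{2n}g$, and put
$$\Ht(g)=(\lambda_1\cdots\lambda_n)^{-k}(\lambda_{n-r+1}\cdots\lambda_n)^{u}.$$
This function is left $\G$-invariant, and $\Ht(gh)\ll\|h\|^{c}\Ht(g)$. Here and below, $c$ denotes a positive constant which depends only on $n,k,u$, and which may change from line to line. By (\ref{orth}), we have $\Ht(g)\asymp(y_1\cdots y_n)^{k/2}(y_1\cdots y_r)^{-u/2}$ for reduced $g$. Hence, with $Y=Y(g)$,
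\begin{equation}\label{ht1}
\Ht(g)\asymp(\det Y)^{k/2}d_r(Y)^{-u/2}\qquad\text{if }\min Y\ge\tfrac12 .
\end{equation}
Put $\Theta(Y)=\sum_{x\in\Z^n}e^{-\pi Y[x]}$, so that
\begin{equation}\label{theta}
1+(\min Y)^{-1/2}\ll\Theta(Y)\ll\big(1+(\min Y)^{-1/2}\big)^n .
\end{equation}
For arbitrary $g$ and $\rho=1+(\min Y)^{-1}$, there is $h\in G$ with $\|h\|\ll\rho^{1/2}$ and $Y(gh)=\rho Y$. Applying (\ref{ht1}) to $gh$, we get
\begin{equation}\label{ht2}
\Ht(g)\ll\Theta(Y)^{c}(\det Y)^{k/2}d_r(Y)^{-u/2}\qquad\text{for all }g .
\end{equation}

\begin{lem}\label{growth}
For every $\partial$ we have $\partial\varphi\ll\Ht$ on $\widetilde G$.
\end{lem}
\begin{proof}
Let $g$ be reduced and $\gamma\in\wG$. Expand $\varphi(\gamma g)$ by the Fourier series of $F|\gamma$, which is one of finitely many forms. After applying $\partial$, the term of index $T'$ is
$$\ll(\det Y)^{k/2}|a_{F|\gamma}(T')|(1+\tr T'Y)^{\deg\partial}e^{-2\pi\tr T'Y}.$$
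Since $T'\ge0$ has rank at least $r$, it has at least $r$ non-zero diagonal entries. So $\tr T'Y\gg y_r+\tr T'$. The sum is therefore $\ll(\det Y)^{k/2}y_r^{-A}$ for any $A$.
\end{proof}

\section{A partition of unity supported on the open Bruhat cell}\label{partition}
This section contains the step which removes the singular arcs.

\subsection{An incomplete Eisenstein series}
Let $\tau(g)\in[0,1]$ be the absolute value of the determinant of the symplectic pairing between orthonormal bases of $Wg$ and $W$. If $C_g$ is the lower left block of $g$, then $\tau(g)=|\det C_g|\det Y(g)^{1/2}$. The function $\tau^2$ is smooth on the compact manifold $P\bs G$. For an integer $M>4n^2$, to be fixed in Section \ref{kloos}, put
$$\eta(g)=\tau(g)^{2M}\,\Theta(Y(g))^{-M},\qquad \Delta(g)=\sum_{\gamma\in P(\Z)\bs\G}\eta(\gamma g).$$
Note that $\eta$ is left invariant under $P(\Z)$ and under $\bn(\cS(\R))$.

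\begin{lem}\label{upper}
The function $\Delta$ is smooth, and every $\partial\Delta$ is bounded on $G$.
\end{lem}
\begin{proof}
We have $\partial\,(Y(g)[x])\ll Y(g)[x]$ uniformly in $x$. So $\partial\,\Theta(Y(g))\ll\Theta(Y(g)/2)\ll\Theta(Y(g))$, where the last step is Poisson summation. Hence $\partial\eta\ll\Theta^{-M}$. By (\ref{theta}) it suffices to show that, for $\rho\ge1$, there are $O(\rho^{2n^2})$ cosets $\gamma$ with $\min Y(\gamma g)\ge\rho^{-1}$.

We may assume that $g$ is reduced. By the transference theorem, $L=W\gamma$ is spanned by $n$ integral vectors $v$ with $|vg|^2\ll\rho$. Let $J$ be the set of $j$ such that $y_j$ exceeds a large constant multiple of $\rho$. By (\ref{orth}), the $e_j^*$-coordinates of these vectors vanish for $j\in J$. Thus $e_j\in L^\perp=L$ for $j\in J$. The coordinates with $j\notin J$ are $O(\rho)$, and they determine $L$.
\end{proof}

The function $\Delta$ is not bounded below. To measure how small it can be, let $g$ be reduced, and let $I_i$ be the span of $e_i,\dots,e_n$. Let $\theta_i$ be the least distance between a unit vector of $I_ig$ and a unit vector of $W$. Put
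$$\omega(g)=\min\{1,\ \theta_1+y_1^{-1},\ \dots,\ \theta_n+y_n^{-1}\}.$$

\begin{lem}\label{lower}
For reduced $g$ we have $\Delta(g)\gg\omega(g)^{3nM}$.
\end{lem}
\begin{proof}
Put $\omega=\omega(g)$. Let $i$ be the least index with $y_i\ge2/\omega$, and put $I=I_ig$. Then $\theta_i\ge\omega/2$. If there is no such index, put $i=n+1$ and $I=0$. Consider the $2^{i-1}$ Lagrangians $L=W\gamma$ spanned by $e_i,\dots,e_n$ and by one of $e_j,e_j^*$ for each $j<i$. By (\ref{orth}) and (\ref{theta}), they all satisfy $\Theta(Y(\gamma g))\ll\omega^{-n/2}$. It remains to find one with $\tau(\gamma g)\gg\omega^n$.

Put $W'=W\cap I^\perp$, which has dimension $i-1$. The pairing of $Lg$ with $W$ is block triangular. Its diagonal blocks are the pairing of $I$ with $W/W'$ and the pairing of $Lg/I$ with $W'$. Since $\theta_i\ge\omega/2$, all singular values of the first block are $\gg\omega$. The same holds for the map $W'\to I^\perp/I$, whose image $\overline W$ is Lagrangian. By (\ref{orth}), the vectors $y_j^{-1/2}e_j^*g$ and $y_j^{1/2}e_jg$ for $j<i$ give a symplectic basis of $I^\perp/I$ of bounded length. Every Lagrangian is transversal to one of the coordinate Lagrangians of a symplectic basis. By compactness, for one choice of $L$, the pairing of $Lg/I$ with $\overline W$ has determinant $\gg1$ in orthonormal bases. This $L$ has the required property.
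\end{proof}

\subsection{Removing the degenerate frequencies}
Let $\mathcal B$ be the space of Schwartz functions $\beta$ on $\cS(\R)$ such that $\widehat\beta(\Xi)=\int\beta(X)\be(\tr\Xi X)dX$ has compact support in the cone $\Xi>0$. Put
$$\varphi_\beta(g)=\int_{\cS(\R)}\beta(X)\varphi(g\bn(X))\,dX .$$

\begin{lem}\label{flat}
Let $\beta\in\mathcal B$. For every $\partial$ and every integer $A\ge0$,
$$\partial\varphi_\beta(\gamma g)\ll\omega(g)^A\Ht(g)\qquad(\gamma\in\wG,\ g\text{ reduced}).$$
\end{lem}
\begin{proof}
We use induction on $A$. All estimates will be uniform when $\widehat\beta$ runs over a bounded set of test functions on the cone, and $\partial$ runs over a bounded set of elements of bounded degree. The case $A=0$ follows from Lemma \ref{growth} and the inequality $\Ht(gh)\ll\|h\|^c\Ht(g)$.

Fix $i$. We first show that, for every unit vector $x'\in I_ig$ and every $B$,
\begin{equation}\label{short}
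\partial_{x'}\partial\varphi_\beta(\gamma g)\ll y_i^{-B}\Ht(g).
\end{equation}
This is the usual approximation by a constant term (cf. \cite[I.2]{MW}). Consider the function $X\mapsto\partial_{x'}\partial\varphi_\beta(\gamma\bn(X)g)$ on the matrices $X$ supported in the rows and columns $i,\dots,n$. It has period $N$. By (\ref{transv}) it is a directional derivative of a periodic function, so its mean is zero. Differentiation in an entry of $X$ is a combination of operators $\partial_{vg}$ with $v=e_j$ or $e_j+e_l$, where $j,l\ge i$. These have norm $\ll y_i^{-1}$. By the case $A=0$ and (\ref{ht1}), all derivatives of order $B$ of our function are $\ll y_i^{-B}\Ht(g)$. This gives (\ref{short}).

Now choose unit vectors $x=(0,\xi)\in W$ and $x'\in I_ig$ with $|x-x'|=\theta_i$. Put $l=2\deg\partial+1$. Since $\Xi[{}^t\xi]\gg1$ on the support of $\widehat\beta$, we can define $\beta'\in\mathcal B$ by $\widehat{\beta'}(\Xi)=(2\pi i\,\Xi[{}^t\xi])^{-l}\widehat\beta(\Xi)$. Then $\varphi_\beta=\partial_x^l\varphi_{\beta'}$. We have ${\rm ad}(\partial_x)^3=0$ on ${\rm Lie}(G)$, so ${\rm ad}(\partial_x)^l\partial=0$. Hence $\partial\,\partial_x^l=\partial_x\partial'$ for some $\partial'$, and
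$$\partial\varphi_\beta=\partial_{x'}\partial'\varphi_{\beta'}+(\partial_x-\partial_{x'})\partial'\varphi_{\beta'}.$$
Here $\partial'$ and $\widehat{\beta'}$ stay in bounded sets, and $\partial_x-\partial_{x'}$ has norm $\ll\theta_i$. By (\ref{short}) and the induction hypothesis, the value at $\gamma g$ is
$$\ll\big(y_i^{-A-1}+\theta_i\,\omega(g)^A\big)\Ht(g).$$
If $\omega(g)=1$, there is nothing to prove. Otherwise, choosing $i$ with $\omega(g)=\theta_i+y_i^{-1}$ completes the induction.
\end{proof}

\begin{prop}\label{divide}
For $\beta\in\mathcal B$, the function $\phi=\varphi_\beta/\Delta$ is smooth and left $\G_N$-invariant. It satisfies $\partial\phi\ll\Ht$ for every $\partial$.
\end{prop}
\begin{proof}
By the quotient rule, $\partial\phi$ is a finite sum of products of a derivative of $\varphi_\beta$, derivatives of $\Delta$, and a negative power of $\Delta$. Apply Lemmas \ref{upper}, \ref{lower} and \ref{flat}, with $A$ large.
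\end{proof}

\section{Fourier expansion along the open cell and Kloosterman sums}\label{kloos}
We now bound $a_F(T)$ by a weighted singular series. Fix $\beta\in\mathcal B$ with $\widehat\beta(1_n)=1$, and let $\phi$ be as in Proposition \ref{divide}. For $\gamma\in\wG$, put $\phi_\gamma(h)=\phi(\gamma^{-1}h)$. This function depends only on the class of $\gamma$ in $\wG/\G_N$. Write
\begin{equation}\label{expand}
\phi_\gamma(\bn(X)h)=\sum_{T'}b_\gamma(T',h)\be(\tr T'X),
\end{equation}
where $NT'$ runs over all half-integral symmetric matrices.

\begin{lem}\label{wiener}
With $Y=Y(h)$, and with $c$ independent of $M$, we have
$$\sum_{T'}|b_\gamma(T',h)|\ll\Theta(Y)^c(\det Y)^{k/2}d_r(Y)^{-u/2}.$$
\end{lem}
\begin{proof}
Multiplying $h$ and $\gamma$ on the left by a lift of an element of $\bm(\GL_n(\Z))$, we may assume that $Y$ is Minkowski reduced. Then $Y^{-1}\ll(\min Y)^{-1}1_n$. By (\ref{transv}), differentiation in an entry of $X$ is a right derivative of norm $\ll(\min Y)^{-1}$. The sum is bounded in terms of the derivatives of (\ref{expand}) of order at most $n^2+1$. Now use Proposition \ref{divide}, (\ref{theta}) and (\ref{ht2}).
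\end{proof}

For a non-singular integral matrix $C$, fix a lift $s_C\in\widetilde G$ of $\left(\begin{smallmatrix}0&-{}^tC^{-1}\\ C&0\end{smallmatrix}\right)$. An element $\left(\begin{smallmatrix}A&B\\ C&D\end{smallmatrix}\right)$ of $\G$ has the lift $\bn(AC^{-1})s_C\bn(C^{-1}D)$. Put
$$\mathcal X_C=\{(R',R)\in(\cS(\Q)/N\cS(\Z))^2\ |\ \gamma(R',R):=\bn(R')s_C\bn(R)\in\wG\}.$$
Let $\mathcal U$ be the group of $w\in\widehat\Z^\times$ with $w\equiv1\bmod N$, with its Haar measure of mass one. For $\alpha\in\Q/\Z$, let $\den(\alpha)$ be its order.

\begin{lem}\label{scale}
\begin{enumerate}
\item The group $\mathcal U$ acts on $\mathcal X_C$ by $(R',R)\mapsto(w^{-4}R',w^4R)$. This action preserves the class of $\gamma(R',R)$ in $\wG/\G_N$.
\item For $\alpha,\alpha'\in\Q/\Z$ and $\ve>0$,
$$\int_{\mathcal U}\be(w^4\alpha+w^{-4}\alpha')\,dw\ll_{N,\ve}\den(\alpha)^{-\frac12+\ve}.$$
\end{enumerate}
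\end{lem}
\begin{proof}
(1) We compute in the cover of $\Sp_{2n}(\A_f)$. Let $t\in K_N$ be the lift of $\bm(w1_n)$. Then $s_Cts_C^{-1}=\pm t^{-1}$, and squaring gives $t^{-2}s_Ct^{-2}=s_C$. Hence
$$t^{-2}\gamma(R',R)t^{-2}=\bn(w^{-4}R')s_C\bn(w^4R).$$
The claim follows, because $K_N$ is normal and contains $\bn(N\cS(\widehat\Z))$.

(2) The integral is a product over the primes $p$ of factors of absolute value at most one. Let $p^e$ be the $p$-part of the common denominator of $\alpha$ and $\alpha'$. The factor at $p$ is an average of $\be((aw^4+bw^{-4})/p^e)$, where $a$ or $b$ is a unit. For $e=1$ it is $O_N(p^{-1/2})$ by Weil's bound \cite{We}. For $e\ge2$ it is $O_N(p^{-e/2})$ by $p$-adic stationary phase. Indeed, the critical points satisfy $aw^8=b$, and there the second derivative is $32aw^2$.
\end{proof}

For $R\in\cS(\Q/\Z)$, let $\Lambda_R=\Z^n+R\Z^n$, a lattice of column vectors, and put $\nu(R)=[\Lambda_R:\Z^n]$. The map $(C,D)\mapsto R=C^{-1}D$ is a bijection from the cosets in $P(\Z)\bs\G$ with $\det C\neq0$ onto $\cS(\Q)$. Under it, $\Lambda_R=C^{-1}\Z^n$. Let $d_r(T,\Lambda_R)=d_r(T[C^{-1}])$ be the least determinant of $T$ on a sublattice of $\Lambda_R$ of rank $r$. For small $\ve>0$, put
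$$\kappa(R)=\den(\tr T_0R)^{-\frac12+\ve},\qquad
\Sigma(s,u)=\sum_{R\in\cS(\Q/\Z)}\kappa(R)\,\nu(R)^{-s}\,d_r(T,\Lambda_R)^{-u/2}.$$

\begin{prop}\label{master}
For every $u\ge0$ and $T>0$,
$$a_F(T)\ll_{F,u,\ve}(\det T)^{k-\frac{n+1}2}\,\Sigma(k,u).$$
\end{prop}
\begin{proof}
Since $g_T\bn(X)=\bn(X[T^{-1/2}])g_T$ and $\widehat\beta(1_n)=1$, we may replace $\varphi$ in (\ref{coef}) by
$$\varphi_\beta(g)=\sum_{\gamma\in P(\Z)\bs\G}\eta(\gamma g)\phi_\gamma(\gamma g).$$
For $g=\bn(X)g_T$, the lower left block of $\gamma g$ is $CT^{-1/2}$. So the terms with $\det C=0$ vanish. We unfold the other terms and substitute $X+R=V[T^{-1/2}]$. Up to a constant factor, $a_F(T)$ becomes
\begin{equation}\label{unfold}
(\det T)^{\frac{k-n-1}2}\sum_{C}\int_{\cS(\R)}\eta(h)\be(-\tr V)\sum_{(R',R)\in\mathcal X_C}\be(\tr TR)\,\phi_{\gamma(R',R)}(\bn(R')h)\,dV.
\end{equation}
Here $C$ runs over the non-singular integral matrices modulo $\GL_n(\Z)$ on the left, and $h=s_Cg_T\bn(V)$. A direct computation gives
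$$\tau(h)^2=\det(1+V^2)^{-1},\qquad Y(h)=(1+V^2)^{-1}[T^{1/2}C^{-1}].$$

Insert (\ref{expand}) in the inner sum of (\ref{unfold}), and average over the action of $\mathcal U$. By Lemma \ref{scale}-(1), the coefficients $b_\gamma(T',h)$ are constant on the orbits. Also $\den(\tr TR)\ge\den(\tr T_0R)$. By Lemma \ref{scale}-(2) and Lemma \ref{wiener}, the inner sum is therefore
$$\ll\Theta(Y(h))^c(1+\|V\|)^{c}\,\frac{(\det T)^{k/2}}{|\det C|^{k}}\,d_r(T[C^{-1}])^{-u/2}\sum_{(R',R)\in\mathcal X_C}\kappa(R).$$
Fix $M$ so large that $M\ge c$ and $(1+\|V\|)^c\det(1+V^2)^{-M}$ is integrable. Each element of $\cS(\Q/\Z)$ comes from exactly $N^{n(n+1)}$ triples $(C,R',R)$. The proposition follows.
\end{proof}

\section{The singular series: Proof of Theorem \ref{main1}}\label{singular}
In this section, $B$ denotes a primitive sublattice of $\Z^n$ of rank $r$. We write $\det T_B$ for the determinant of $T$ on $B$, and we put $\iota_B(R)=[\Lambda_R\cap\Q B:B]$. Then
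\begin{equation}\label{dr}
d_r(T,\Lambda_R)=\min_B\ \iota_B(R)^{-2}\det T_B .
\end{equation}

\begin{lem}\label{euler}
If $s\ge n+\frac12+2\ve$ and $s-u\ge r+\frac12+2\ve$, then
$$\sum_{R\in\cS(\Q/\Z)}\kappa(R)\,\nu(R)^{-s}\iota_B(R)^u\ll_{n,N,\ve}(\det T_B)^{\ve}.$$
\end{lem}
\begin{proof}
We may assume that $B$ is spanned by the first $r$ basis vectors. The sum is an Euler product. Write $R=C^{-1}D$ with $C$ upper triangular, with positive diagonal entries $q_1,\dots,q_n$. Then $\nu(R)=q_1\cdots q_n$ and $\iota_B(R)=q_1\cdots q_r$. Moreover,
$$\begin{pmatrix}0&-1\\1&0\end{pmatrix}\bn(R)\in\begin{pmatrix}{}^tC&*\\0&C^{-1}\end{pmatrix}\G .$$
So the $q_i$ are the $p$-adic Iwasawa coordinates of the left hand side, for the Borel subgroup of $P$ which is lower triangular in $\GL_n$. Its half sum of positive roots is $(1,2,\dots,n)$. The Gindikin--Karpelevich formula \cite{La} therefore reads
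\begin{equation}\label{GK}
\sum_{R\in\cS(\Q_p/\Z_p)}\prod_iq_i^{-z_i-i}=\prod_i\frac{1-p^{-1-z_i}}{1-p^{-z_i}}\prod_{i<j}\frac{1-p^{-1-z_i-z_j}}{1-p^{-z_i-z_j}}\qquad(z_i>0).
\end{equation}
We take $z_i=s-u-i$ for $i\le r$ and $z_i=s-i$ for $i>r$. Then all $z_i\ge\frac12+2\ve$. Since $\kappa\le1$, it follows from (\ref{GK}) that each Euler factor is $O(1)$, and that the terms with $\nu(R)\ge p^2$ contribute $O(p^{-1-4\ve})$.

The terms with $\nu(R)=p$ are $R=a\,x\,{}^tx/p$, with $a\in\mathbb F_p^\times$ and $x$ running over representatives of $\mathbb P^{n-1}(\mathbb F_p)$. Here $\iota_B(R)=p$ if $x\in B/pB$, and $\iota_B(R)=1$ otherwise. Also $\kappa(R)=p^{-1/2+\ve}$ unless $T_0[x]\equiv0\bmod p$. Suppose that $p\nmid\det(2T_0)_B$. Then this congruence has $O(p^{r-2})$ solutions in $\mathbb P(B/pB)$, and $O(p^{n-2})$ solutions in all. So the terms with $\nu(R)=p$ contribute
$$\ll p^{-\frac12+\ve}\big(p^{r+u-s}+p^{n-s}\big)\ll p^{-1-\ve}.$$
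The product over these primes is bounded. The remaining primes contribute $O((\det T_B)^\ve)$.
\end{proof}

\begin{lem}\label{koecher}
If $u>n$, then $\sum_B(\det T_B)^{-u/2}\ll_{n,u} d_r(T)^{-u/2}$.
\end{lem}
\begin{proof}
We may assume that $T$ is Minkowski reduced, with diagonal entries $t_1\le\dots\le t_n$. By the Cauchy--Binet formula,
$$\det T_B\gg t_1\cdots t_r\det(1_n)_B\ge d_r(T)\det(1_n)_B.$$
Koecher's zeta function $\sum_B(\det(1_n)_B)^{-u/2}$ converges for $u>n$ (cf. \cite{Ma}).
\end{proof}

We can now prove Theorem \ref{main1}. Put $s_0=n+\frac12+2\ve$. Lemma \ref{euler}, applied with $u=0$ and a lattice $B$ of least determinant, gives
\begin{equation}\label{end0}
\Sigma(s_0,0)\ll d_r(T)^\ve .
\end{equation}
Next let $u_1>n+2\ve$ and $s_1=u_1+r+\frac12+2\ve$. By (\ref{dr}), we have $d_r(T,\Lambda_R)^{-u_1/2}\le\sum_B\iota_B(R)^{u_1}(\det T_B)^{-u_1/2}$. Lemmas \ref{euler} and \ref{koecher} give
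\begin{equation}\label{end1}
\Sigma(s_1,u_1)\ll d_r(T)^{-u_1/2+\ve}.
\end{equation}

Let $0<u<2\sigma$, and let $\ve$ be small. We claim that $\Sigma(k,u)\ll d_r(T)^{-u/2+\ve}$. Note that $\Sigma(s,u)$ is decreasing in $s$. If $u>n$, the claim follows from (\ref{end1}) with $u_1=u$, because $u<k-r-\frac12$. If $u\le n$, take $u_1=n+3\ve$ and $\lambda=u/u_1$. Then
$$(1-\lambda)s_0+\lambda s_1=n+\tfrac12+\tfrac{r}{n}u+O(\ve)\le k,$$
because $u<\frac nr(k-n-\frac12)$. By H\"older's inequality, $\Sigma(k,u)\le\Sigma(s_0,0)^{1-\lambda}\Sigma(s_1,u_1)^\lambda$. The claim follows from (\ref{end0}) and (\ref{end1}).

Taking $u$ close to $2\sigma$ in Proposition \ref{master}, we obtain the estimate of the theorem. For $r=1$ we have
$$n\big(k-n-\tfrac12\big)-\big(k-\tfrac32\big)=(n-1)\big(k-n-\tfrac32\big),$$
which gives the two stated values of $\delta$. \qed

\section{Fourier expansion of Klingen Eisenstein series}\label{klingen}
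Let $n\ge2$, $k>n+2$ and $F\in M_k^{(1)}$. For a rational isotropic subspace $I$, let $\|Ig\|$ be the covolume of $(I\cap\Z^{2n})g$. If $\dim I=n-1$, let $\varphi_I$ be the constant term of $\varphi$ along the unipotent radical of the stabilizer of $I$. Explicitly, write $I=I_2\gamma$ with $\gamma\in\wG$, and put $f_\gamma=\Phi^{n-1}(F|\gamma^{-1})$. Then
\begin{equation}\label{phiI}
\varphi_I(g)=j(\gamma g,i1_n)^{-k}f_\gamma(z),\qquad |j(\gamma g,i1_n)|^{-k}=\|Ig\|^{-k}({\rm Im}\,z)^{k/2},
\end{equation}
where $z$ is the upper left entry of $\gamma g\cdot i1_n$.

We use Klingen's theorem (\cite[Section 5]{Kl}; see \cite{Sh} for congruence subgroups and half-integral weights). It says that, for $k>n+2$, the series $\sum_I\varphi_I$ converges absolutely and locally uniformly, and that it defines a modular form $E$ for $\G_N$ with $\Phi^{n-1}(E|\gamma)=\Phi^{n-1}(F|\gamma)$ for all $\gamma$. In other words, $F-E\in M_k^{(2)}$.

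Coefficients of Klingen Eisenstein series were estimated in \cite{Ki79} and \cite{BR}. We give a direct proof of the version we need.

\begin{prop}\label{klingen-bound}
Assume condition {\rm(1)} of Theorem \ref{main2}. Then, for $T>0$,
$$a_E(T)\ll(\det T)^{k-\frac{n+1}2}(\min T)^{\frac{1-k}2+\vartheta}.$$
\end{prop}
\begin{proof}
We apply (\ref{coef}) to $\sum_I\varphi_I$, and put $g=\bn(X)g_T$. For an integral vector $v=(0,\xi)\in W$, we write $T[v]$ for $T[{}^t\xi]=|vg|^2$. If $0\ne v\in I\cap W$, then $\varphi_I$ is left invariant under $\exp(\R\partial_v)$, while $T[v]\neq0$. So the subspaces $I$ with a given non-zero intersection $I\cap W$ contribute zero.

For the other $I$, the group $I^\perp\cap W\cap\Z^{2n}$ is generated by a primitive vector $v$. We fix $v$. Put $L=I+\R v$, and let $q$ be the index of $(I\cap\Z^{2n})+\Z v$ in $L\cap\Z^{2n}$. In (\ref{phiI}) choose $\gamma$ so that also $L=W\gamma$. Left translation of $g$ by $\exp(t\partial_v)$ then replaces $z$ by $z+q^2t$, and it does not change the factor $j$. The average against $\be(-tT[v])$ picks out the coefficient of $f_\gamma$ of index $T[v]/q^2$. Since $y^{k/2}e^{-2\pi ty}\ll t^{-k/2}$, this average is
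\begin{equation}\label{oneI}
\ll\|Ig\|^{-k}\,(T[v]/q^2)^{-\frac12+\vartheta}\le q\,\|Ig\|^{-k}\,T[v]^{-\frac12+\vartheta}.
\end{equation}

To sum (\ref{oneI}) over $I$, we change the basis so that $v=e_1$. Identify $v^\perp/\R v$ with $\R^{2n-2}$. The metric induced by $g$ on this space is the one attached to $g'=\bn(X')g_{T_2}$ in degree $n-1$. Here $X'$ is the lower right block of $X$, and $T_2$ is the Schur complement of $T[v]$ in $T$. The Lagrangian $L'=L/\R v$ is transversal to $W/\R v$. The subspace $I$ is the graph of an element $\ell\in\Hom(L'_\Z,\Q)$ of denominator $q$, where $L'_\Z$ is the lattice of integral points. We have
$$\|Ig\|=q\,\|L'g'\|\big(1+T[v]\,|\ell+\ell_X|^2\big)^{1/2}.$$
Here $|\cdot|$ is the dual norm on $\Hom(L'_\Z,\R)$, and $\ell_X$ is an affine function of $X_{12},\dots,X_{1n}$. By transversality, $\ell_X$ is uniformly distributed modulo $\Hom(L'_\Z,\Z)$. This lattice has covolume $\|L'g'\|^{-1}$, and there are at most $q^{n-1}$ classes $\ell$ of denominator $q$ modulo it. So, for fixed $L'$, the average of $\sum_Iq\|Ig\|^{-k}$ over $X_{12},\dots,X_{1n}$ is
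$$\ll\sum_{q\ge1}q^{n-k}\,\|L'g'\|^{1-k}\,T[v]^{\frac{1-n}2}\ll\|L'g'\|^{1-k}\,T[v]^{\frac{1-n}2}.$$
Unfolding as in (\ref{unfold}), but in degree $n-1$, the average of $\sum_{L'}\|L'g'\|^{1-k}$ over $X'$ is
$$(\det T_2)^{\frac{k-1-n}2}\sum_R\nu(R)^{1-k}\int\det(1+V^2)^{\frac{1-k}2}dV.$$
The sum and the integral converge, since $k-1>n$. As $\det T_2=\det T/T[v]$, we arrive at
$$a_E(T)\ll(\det T)^{k-\frac{n+1}2}\sum_vT[v]^{\frac{1-k}2+\vartheta}.$$
Finally $k-1-2\vartheta>n$, so Lemma \ref{koecher} applies with $r=1$.
\end{proof}

\section{Fourier--Jacobi coefficients: Proof of Theorem \ref{main2}}\label{FJ}

\subsection{A lower bound}
Let $n\ge2$, $k\ge n+1$ and $F\in M_k^{(1)}$. Let $\gamma_0\in\wG$ be the inversion in the last $n-1$ variables. The limit
\begin{equation}\label{limit}
f(z)=\lim_{y\to0}y^{(n-1)k}F(\diag(z,iy1_{n-1}))=\sum_{t>0}b(t)\be(tz)
\end{equation}
exists locally uniformly in $z$. It equals $\Phi^{n-1}(F|\gamma_0)$ up to a root of unity.

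\begin{prop}\label{omega}
For every $t$ with $b(t)\neq0$,
$$\sup_{T>0,\ \min T=t}|a_F(T)|(\det T)^{\frac{n+1}2-k}\gg_{n,k,N}|b(t)|\,t^{1-k}.$$
\end{prop}
\begin{proof}
The $t$-th coefficient of (\ref{limit}) is a boundary value of the Fourier--Jacobi coefficient of index $t$. Thus
\begin{equation}\label{FJsum}
|b(t)|\le\limsup_{y\to0}\ y^{(n-1)k}\sum_{T=\left(\begin{smallmatrix}t&\xi\\ {}^t\xi&T'\end{smallmatrix}\right)}|a_F(T)|e^{-2\pi y\tr T'}.
\end{equation}
Put $T_2=T'-{}^t\xi\xi/t$.

We first discard the $T$ of rank $j<n$. For large $H$, the number of these with $\tr T'\le H$ is
$$\ll_tH^{\frac{n-1}2+\frac{(j-1)(2n-j)}2}.$$
Indeed, $|\xi|^2\le tH$, and $T_2$ is a point of bounded denominator on the variety of symmetric matrices of rank $j-1$, which has dimension $(j-1)(2n-j)/2$. For such $T$, the number $a_F(T)$ is, up to a root of unity, a non-degenerate coefficient of one of the finitely many forms $\Phi^{n-j}(F|\gamma)$. The determinant of its index is at most any non-zero principal minor of $T$ of size $j$, hence at most $tH^{j-1}$. Theorem \ref{main1} in degree $j$ gives $a_F(T)\ll_tH^{(j-1)(k-\frac{j+1}2)}$. The total exponent of $H$ is $\frac{n-1}2+(j-1)(k+n-j-\frac12)$. It is strictly increasing for $1\le j\le n$, and it equals $(n-1)k$ at $j=n$. So the singular $T$ do not contribute to (\ref{FJsum}).

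For the positive definite $T$, comparison with a Riemann integral in the variables $y^{1/2}\xi$ and $yT'$ gives
$$\lim_{y\to0}y^{(n-1)k}\sum_{T>0}(\det T)^{k-\frac{n+1}2}e^{-2\pi y\tr T'}=c_0\,t^{k-\frac{n+1}2}\,t^{\frac{n-1}2}=c_0\,t^{k-1},$$
where $c_0$ depends only on $n,k,N$. If $\min T\ne t$, then $yT_2$ has an eigenvalue less than $yt$. Such terms do not contribute to this limit. By Theorem \ref{main1}, they do not contribute to (\ref{FJsum}) either. The proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
Assume (1). This condition is unchanged when $F$ is replaced by $F|\gamma$, so it suffices to estimate $a_F(T)$. Let $E$ be as in Section \ref{klingen}. We apply Theorem \ref{main1} to $F-E\in M_k^{(2)}$. For $n\ge2$ and $k\ge n+2$, we have
$$2\sigma=\min\Big\{k-\frac52,\ \frac n2\Big(k-n-\frac12\Big)\Big\}\ge\frac{k-1}2 .$$
Since $d_2(T)\gg(\min T)^2$ and $\vartheta>0$, the form $F-E$ satisfies (\ref{goal}) with $\delta=\frac{k-1}2-\vartheta$. So does $E$, by Proposition \ref{klingen-bound}. This proves (2).

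Conversely, suppose that all $F|\gamma$ satisfy (\ref{goal}) with some $\delta$. By Proposition \ref{omega}, applied to $F|\gamma\gamma_0^{-1}$, the coefficients of $\Phi^{n-1}(F|\gamma)$ are $O(t^{k-1-\delta})$. So (2) implies (1). If $\delta>\frac{k-1}2$, then Rankin's mean square formula forces all these cusp forms to vanish, which means that $F\in M_k^{(2)}$. Finally, for integral $k$, condition (1) holds for every $\vartheta>0$ by \cite{De}. \qed

\subsection{Proof of Corollary \ref{main-cor}}
The series
$$F(Z)=\sum_{T\ge0}\big(r(S,T)-r(\gen S,T)\big)\be(\tr TZ)$$
is a modular form of weight $k=m/2$ for a congruence subgroup. The value of a theta series at a zero-dimensional cusp depends only on the genus (\cite{Si}; see also \cite{Ki86}), so $F\in M_k^{(1)}$. The first two exponents come from Theorem \ref{main1}, and the third from Theorem \ref{main2}. By Poisson summation, the coefficient $b(t)$ in (\ref{limit}) is a fixed non-zero multiple of $r(S,t)-r(\gen S,t)$. The last assertion now follows from Proposition \ref{omega} and Rankin's formula. \qed

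\end{document}
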